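\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Szeg\H{o}-Widom theorem on lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a convex lattice polytope in $\R^d$, and let $T_{kP}(a)$ be the Toeplitz matrix indexed by the lattice points of $kP$, with smooth matrix symbol $a$. We prove that
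$\det T_{kP}(a)=e^{Q(k)}(E+O(k^{-\infty}))$, with $Q$ a polynomial, whenever $a$ can be deformed to $1$ while the Toeplitz operators attached to the faces of positive dimension stay invertible. Nothing is assumed at the vertices, and $E\neq0$ exactly when the vertex operators are invertible. For polygons, this gives the strong Szeg\H{o} theorem, with its constant term, for every complex symbol with a smooth logarithm. In dimension three we show that the corresponding statement is false. In all dimensions, the two leading terms survive for almost every power of such a symbol.
\end{abstract}

\maketitle

\section{Introduction}

Let $a(\theta)=\sum_{x\in\Z^d}a_xe^{i\la x,\theta\ra}$ be a smooth function on the torus $\T^d$ with values in the complex $N\times N$ matrices. For $\Omega\subset\R^d$, the Toeplitz operator $T_\Omega(a)$ is the operator on $\ell^2(\Omega\cap\Z^d,\C^N)$ with matrix $(a_{x-y})$.

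Let $P$ be a convex polytope of dimension $d$ with vertices in $\Z^d$. It need not be simple. We write
$$P=\{\xi\in\R^d:\ \ell_j(\xi)=\la\nu_j,\xi\ra+c_j\geq0\ \text{for all }j\},$$
with one inequality for each facet and $\nu_j\in\Z^d$ primitive. The tangent cone $C_F$ along a face $F$ is defined by the inequalities $\la\nu_j,\xi\ra\geq0$ for the facets containing $F$. Thus $C_P=\R^d$, and $C_F$ is a half space if $F$ is a facet. We denote by $|kP|$ the number of lattice points of $kP$. The problem is to determine $\det T_{kP}(a)$ up to a factor tending to $1$, as the integer $k$ grows.

\bigskip

{\em Example: Take $P=[0,1]$, $N=1$ and $a=e^b$, with $b$ smooth and complex valued. The strong Szeg\H{o} theorem states that
\begin{equation}\label{szego}
\det T_{kP}(e^b)\sim\exp\Big((k+1)b_0+\sum_{x>0}x\,b_xb_{-x}\Big).
\end{equation}
For $N>1$, the constant is replaced by a Fredholm determinant \cite{W76}. It vanishes when one of the two half line operators fails to be invertible.}

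\bigskip

For general polytopes, the first two terms of $\Tr h(T_{kP}(a))$, for suitable functions $h$, were found by Doktorskii \cite{Do}. Expansions with $d+1$ terms were obtained for boxes by Seghier \cite{Se} and Thorsen \cite{Th}, under a factorization hypothesis on the symbol; see also \cite{KS}. For operators on $L^2(\R^d)$, complete trace expansions are due to Widom \cite{W85} for smooth domains, to Dietlein \cite{Di} for cubes, and to Pfirsch \cite{Pf} for polygons. The introduction of \cite{Pf} reviews the lattice problem. We know of no earlier result which reaches the constant term for a general lattice polytope.

There is a second difficulty. A trace formula gives the determinant only if a branch of the logarithm is available on the spectrum. When $d\geq2$, the operator $T_{C_v}(e^b)$ at a vertex $v$ may fail to be invertible (see \cite{DH} and \cite{BS} for the quarter plane), and $\det T_{kP}(e^b)$ may even vanish for all $k$.

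\bigskip

We first prove that, for $a$ Hermitian and $h$ smooth, $\Tr h(T_{kP}(a))$ is a polynomial in $k$ up to $O(k^{-\infty})$. We also expand the diagonal of $h(T_{kP}(a))$ as a series of distributions on $P$. For $h=1$ these statements reduce to Ehrhart's theorem, in asymptotic form, and to the expansion of Riemann sums \cite{GS}, \cite{BV}.

We then turn to symbols without positivity. Our main result, Theorem \ref{main}, is the formula
$$\det T_{kP}(a)=e^{Q(k)}\Big(\prod_vE_v+O(k^{-\infty})\Big),$$
where $Q$ is a polynomial and $E_v$ is a Fredholm determinant on the cone $C_v$. Its hypothesis concerns only the faces of positive dimension. For $d=2$ and $a=e^b$ scalar, the hypothesis always holds, so \eqref{szego} extends to all lattice polygons, with a constant which may now be zero.

For $d\geq3$ the hypothesis is a true restriction. Without it we obtain only a two term formula, valid for $e^{zb}$ with $z$ outside a set of zero length. We end with a symbol $e^b$ on $\T^3$ whose determinants have an oscillating factor which rules out any polynomial expansion.

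\section{Local families of operators}

Put $H=\ell^2(\Z^d,\C^N)$. For $\Omega\subset\Z^d$, let $H_\Omega$ be the subspace of functions supported on $\Omega$. Operators on $H_\Omega$ are extended by zero to $H$. A subset of $\R^d$ used as an index stands for its set of lattice points. We denote by $\tr$ the trace of $N\times N$ matrices, and by $B(x,r)$ the closed ball. Two sets {\em agree} on a ball if they have the same intersection with it.

\begin{definition}
A local family is a collection $A=(A_\Omega)$ of operators on the spaces $H_\Omega$, for all $\Omega\subset\Z^d$, such that $A_{\Omega+u}(x+u,y+u)=A_\Omega(x,y)$ for $u\in\Z^d$, and such that, for every $m\geq0$,
\begin{align*}
\|A\|_m={}&\sup\sum_y(1+|x-y|)^m|A_\Omega(x,y)|\\
&+\sup\,(1+r)^m\sum_y|A_\Omega(x,y)-A_{\Omega'}(x,y)|
\end{align*}
is finite. The first supremum is over all $x$ and $\Omega$. The second is over all $x$, all $r\geq0$, and all $\Omega,\Omega'$ which agree on $B(x,r)$.
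\end{definition}

Local families form a Fr\'echet space $\CA$. The map $a\mapsto T(a)=(T_\Omega(a))$ from smooth symbols to $\CA$ is continuous. By Schur's test, the operators of a local family are uniformly bounded.

\begin{lemma}\label{algebra}
(i) Products and adjoints are continuous operations on $\CA$.

(ii) If $t\mapsto X_t$ is continuous from $[0,1]$ to $\CA$, the solution of $\dot U_t=X_tU_t$, $U_0=1$, is an invertible element of $\CA$.

(iii) If $A=A^*\in\CA$ and $h\in C^\infty(\R)$, the operators $h(A_\Omega)$ on $H_\Omega$ form a local family, which depends continuously on $A$.

All these operations send bounded sets to bounded sets.
\end{lemma}

To prove this, suppose that $\Omega$ and $\Omega'$ agree on $B(x,r)$, and mark by a prime the operators attached to $\Omega'$. We have
$$AB-A'B'=(A-A')B+A'(B-B').$$
In the row $x$ of the last product, separate the intermediate indices $u$ with $|u-x|\leq r/2$ from the others. For the former, the two sets agree on $B(u,r/2)$. For the latter, we use the decay of $A'(x,u)$. As the first supremum in the definition is submultiplicative, we get $\|AB\|_m\leq C_m\|A\|_m\|B\|_m$. The same splitting of a column gives $\|A^*\|_m\leq C_m\|A\|_{m+d+1}$. This proves (i). It follows that the Picard series for $U_t$, and for its inverse, which solves $\dot V_t=-V_tX_t$, converge in every norm. This proves (ii).

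For (iii) we may assume that $h$ has compact support. Let $z$ be nonreal and in a fixed disc, and put $R=(A_\Omega-z)^{-1}$ on $H$. We use the standard commutator argument for the decay of inverses. The conjugate of $A_\Omega$ by the multiplication operator $e^{i\la\theta,x\ra}$ is a norm smooth function of $\theta$, with derivatives bounded independently of $\Omega$. Differentiating its resolvent at $\theta=0$, we obtain
$$|(x-y)^\alpha R(x,y)|\leq C_\alpha|\Im z|^{-|\alpha|-1}.$$
Apply the splitting above to $R-R'=R(A'-A)R'$. It shows that the restrictions of the resolvents to the spaces $H_\Omega$ form a local family, each of whose norms is bounded by a constant times a power of $|\Im z|^{-1}$. Now recall the Helffer-Sj\"ostrand formula \cite{DS}
$$h(A_\Omega)=\frac1\pi\int_\C\bar\partial\tilde h(z)\,(A_\Omega-z)^{-1}\,d^2z,$$
where $\tilde h$ has compact support and $\bar\partial\tilde h=O(|\Im z|^\infty)$. The integral converges in $\CA$. Continuity in $A$ follows from the resolvent identity. The lemma is proved.

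\bigskip

For $0\leq j<d$, let $\rho_j(x)$ be the distance from $x$ to the union of the faces of $kP$ of dimension at most $j$. Put $\rho_{-1}=k$.

\begin{lemma}\label{faces}
There is $c>0$ with the following property. If $x\in kP$ and $\rho_j(x)>0$, the facets of $kP$ whose hyperplanes meet $B(x,c\rho_j(x))$ intersect in a face $kF$ with $\dim F>j$. (We take $F=P$ if there is no such facet.)

Consequently, if $j\geq0$ and $A\in\CA$ satisfies $A_{C_F}=0$ whenever $\dim F>j$, then
\begin{equation}\label{rows}
\sum_y|A_{kP}(x,y)|\leq C_m\|A\|_m(1+\rho_j(x))^{-m},
\end{equation}
and the trace norm of $A_{kP}$ is $O(k^j)$.
\end{lemma}

Indeed, put $\xi=x/k$ and $\rho=\rho_j(x)/k$; the number $\rho$ is bounded. Let $\ell$ be the sum of the forms $\ell_i$ of the facets in question, so that $\ell(\xi)\leq Cc\rho$. Write $\xi$ as a convex combination of vertices. Since $\ell$ takes nonnegative integer values at the vertices, those where $\ell\neq0$ carry total weight at most $Cc\rho$. For $c$ small, it follows that $F=P\cap\{\ell=0\}$ is not empty and is at distance less than $\rho$ from $\xi$. Hence $\dim F>j$.

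If $v$ is a vertex of $F$, then $kP$ and $kv+C_F$ agree on $B(x,c\rho_j(x))$. This gives \eqref{rows}. Finally, the trace norm is at most $N\sum_{x,y}|A_{kP}(x,y)|$, and there are $O(k^j(1+r)^d)$ lattice points with $\rho_j(x)\leq r$.

\section{Traces}

To a local family $A$ we attach the distribution
$$\la\Theta_A(k),f\ra=\sum_{x\in kP\cap\Z^d}\tr A_{kP}(x,x)\,f(x/k),\qquad f\in C^\infty(\R^d).$$

\begin{theorem}\label{ehrhart}
If $f$ is a polynomial of degree $e$, there is a polynomial $Q$ of degree at most $d+e$ such that
$$\sum_{x\in kP\cap\Z^d}\tr A_{kP}(x,x)\,f(x)=Q(k)+O(k^{-\infty}).$$
The coefficients of $Q$ and the remainder are bounded uniformly on bounded subsets of $\CA$.
\end{theorem}

\begin{theorem}\label{EM}
There are distributions $D_n$ supported on $P$ such that
$$\Theta_A(k)\sim\sum_{n\geq0}k^{d-n}D_n.$$
\end{theorem}

By Lemma \ref{algebra}, both theorems apply to $A=h(T(a))$, for $a$ Hermitian and $h$ smooth. They also apply to $h(T(a)^*T(a))$ for any $a$. Taking $h=\frac12\log$ away from a small neighborhood of $0$, we see that $\log|\det T_{kP}(a)|$ is a polynomial up to $O(k^{-\infty})$ as soon as the inverses $T_{kP}(a)^{-1}$ exist and are bounded for large $k$.

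Both proofs rest on the next lemma. Here $\N=\{0,1,2,\dots\}$.

\begin{lemma}\label{orthant}
Let $s_j$ be affine functions of $n\in\N^q$ with coefficients in $\N$, where $j$ runs over some of the facets of $P$. Put
$$\Omega(n)=\{y:\la\nu_j,y\ra+s_j(n)\geq0\ \text{for all these }j\},\qquad G(n)=\tr A_{\Omega(n)}(0,0).$$
Then $G=\sum_{I\subset\{1,\dots,q\}}G_I$, where $G_I$ depends only on $n_I=(n_i)_{i\in I}$ and is a rapidly decreasing function of $n_I$.
\end{lemma}

To see this, increase the coordinate $n_i$ by any amount. Each $s_j$ either is unchanged, or is at least $n_i$ both before and after. So the two domains agree on $B(0,n_i/\max|\nu_j|)$. Therefore the limit $L_iG$ of $G$ as $n_i\to\infty$ exists, and
$$|G-L_iG|\leq C_m\|A\|_m(1+n_i)^{-m}$$
uniformly in the other variables. By this uniformity, the limits can be iterated and commute. Define
$$G_I=\prod_{i\in I}(1-L_i)\prod_{i\notin I}L_i\ G.$$
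These functions add up to $G$, and $|G_I|\leq2^qC_m\|A\|_m(1+n_i)^{-m}$ for every $i\in I$. This is the required decay.

\bigskip

We now prove Theorem \ref{ehrhart}, starting as in the classical proof of Ehrhart's theorem \cite{St}. Triangulate $P$ using its vertices. The cone $\{(x,k):k\geq0,\ x\in kP\}$ is then a disjoint union of relatively open simplicial cones. Its set of lattice points is thus a finite disjoint union of sets
$$(x_0,k_0)+\sum_{i=1}^q\N\,(v_i,1),\qquad q\leq d+1,$$
where the $v_i$ are affinely independent vertices. On such a set, with coordinates $n\in\N^q$, we have $kP-x=\Omega(n)$ with $s_j=\la\nu_j,x\ra+kc_j$. Lemma \ref{orthant} applies, and it remains to study
$$\sum_{|n|=k-k_0}G_I(n_I)\,f\Big(x_0+\sum n_iv_i\Big),\qquad |n|=\sum n_i.$$
Let $J$ be the complement of $I$. If $J$ is empty, this sum is $O(k^{-\infty})$. Otherwise fix $n_I$ and put $l=k-k_0-|n_I|$. For $l\geq0$, the sum of the values of $f$ over $|n_J|=l$ is a polynomial $\pi(n_I,l)$ in all its variables, of degree at most $|J|-1+e$ in $l$. The series
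$$\sum_{n_I\in\N^I}G_I(n_I)\,\pi(n_I,k-k_0-|n_I|)$$
converges to a polynomial in $k$ of degree at most $d+e$. It differs from our sum by the terms with $|n_I|>k-k_0$, which contribute $O(k^{-\infty})$. Theorem \ref{ehrhart} follows.

\bigskip

For Theorem \ref{EM}, we reduce to cones and use the Euler-Maclaurin formula on half lines, a technique used for Riemann sums in \cite{BV} and for sums weighted by multiplicities in \cite{V}. For a vertex $v$, let $O_v$ be the open set where $\ell_j>0$ for all $j$ with $\ell_j(v)>0$. These sets cover $P$, so we may assume that $f$ has compact support in one $O_v$. For some $\delta>0$, the sets $kP$ and $kv+C_v$ agree on $B(x,\delta k)$ whenever $f(x/k)\neq0$. Hence
$$\la\Theta_A(k),f\ra=\sum_{x\in C_v\cap\Z^d}\tr A_{C_v}(x,x)\,f(v+x/k)+O(k^{-\infty}).$$
Decompose $C_v\cap\Z^d$ into finitely many sets $x_0+\sum_i\N g_i$, with $g_i\in C_v\cap\Z^d$ linearly independent, and apply Lemma \ref{orthant}. With $y=x_0+\sum_{i\in I}n_ig_i$, we are left with
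$$\sum_{n_I}G_I(n_I)\sum_{n_J}f\Big(v+\frac yk+\frac1k\sum_{j\in J}n_jg_j\Big).$$
Expand $f$ by Taylor's formula in $y/k$. As $f$ has compact support, the remainder of order $M$, in integral form, contributes $O(|y|^Mk^{|J|-M})$ to the inner sum. This is summable against $G_I$. Each Taylor term is a moment of $G_I$, times a power of $1/k$, times the Riemann sum of a derivative of $f$ over an orthant. We expand that sum by using, in each variable,
$$\sum_{n\geq0}\varphi(n/k)\sim k\sum_{m\geq0}\frac{B_m}{m!\,k^m}\int_0^\infty\varphi^{(m)}(t)\,dt,\qquad \varphi\in C_c^\infty(\R),$$
where $\sum B_mz^m/m!=z/(e^z-1)$. This proves Theorem \ref{EM}.

\bigskip

The coefficient of $k^d$ in $\Tr A_{kP}$ is $\vol(P)\tr A_{\Z^d}(0,0)$, since the diagonal of $A_{kP}$ tends rapidly to that of $A_{\Z^d}$ away from the boundary. We shall also need the next coefficient. For a facet $F$ with normal $\nu_F$, let $\vol(F)$ be its volume, normalized by the lattice $\nu_F^\perp\cap\Z^d$. Choose $x_l\in\Z^d$ with $\la\nu_F,x_l\ra=l$. If $M$ is an operator on $H_{C_F}$ which commutes with the translations of this lattice, put
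$$\tau_F(M)=\sum_{l\geq0}\tr M(x_l,x_l)$$
when the series converges.

\begin{proposition}\label{second}
If $A\in\CA$ and $A_{\Z^d}=0$, then
$$\Tr A_{kP}=k^{d-1}\sum_{F\ \mathrm{facet}}\vol(F)\,\tau_F(A_{C_F})+O(k^{d-2}),$$
uniformly on bounded sets of such families.
\end{proposition}

Indeed, $\alpha_F(l)=\tr A_{C_F}(x_l,x_l)$ is rapidly decreasing in $l$. Let $l_F(x)$ be the lattice distance from $x$ to the hyperplane of $kF$. By Lemma \ref{faces}, when $\rho_{d-2}(x)>0$, at most one of these hyperplanes meets $B(x,c\rho_{d-2}(x))$. Therefore
$$\tr A_{kP}(x,x)=\sum_F\alpha_F(l_F(x))+O\big((1+\rho_{d-2}(x))^{-m}\big),$$
and the errors add up to $O(k^{d-2})$. The number of lattice points of $kP$ with $l_F(x)=l$ is $O(k^{d-1})$ uniformly in $l$, and is asymptotic to $\vol(F)k^{d-1}$ for fixed $l$. Dominated convergence gives the formula with error $o(k^{d-1})$. Theorem \ref{ehrhart} improves the error to $O(k^{d-2})$ and gives the uniformity.

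\section{Determinants}

\begin{definition}
An admissible path for $(P,a)$ is a $C^1$ path $(a_t)_{0\leq t\leq1}$ of smooth symbols, with $a_0=1$ and $a_1=a$, such that $T_{C_F}(a_t)$ is invertible for all $t$ and all faces $F$ with $\dim F\geq1$.
\end{definition}

When $d=1$, this only says that the matrices $a_t(\theta)$ are invertible.

\begin{theorem}\label{main}
Suppose that $(P,a)$ has an admissible path. Then there are a polynomial $Q$ of degree at most $d$, and complex numbers $E_v$ indexed by the vertices of $P$, such that
$$\det T_{kP}(a)=e^{Q(k)}\Big(\prod_vE_v+O(k^{-\infty})\Big).$$
We have $E_v\neq0$ if and only if $T_{C_v}(a)$ is invertible. The polynomial $Q$ is given by \eqref{defQ} below. Apart from its constant term, it depends only on $P$ and on the path. Its coefficient of $k^d$ is $\vol(P)$ times the mean value of $\log\det a$, the branch being the one given by the path.
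\end{theorem}

For instance, if $a+a^*$ is positive definite, the segment from $1$ to $a$ is admissible and all the vertex operators are invertible. Then $\det T_{kP}(a)$ is the exponential of a polynomial, up to a factor $1+O(k^{-\infty})$.

To prove the theorem, we divide $T(a)$ by an invertible family whose determinant is the exponential of a trace. In one variable, comparing a Toeplitz operator with exponentials of Toeplitz operators is a known device; see \cite{BH}, \cite{E}. Here we use a path ordered exponential built from a local parametrix.

Put $T_t=T(a_t)$. By compactness, there is $\epsilon>0$ such that $T_t^*T_t\geq\epsilon$ on $H_{C_F}$ for all $t$ and all $F$ with $\dim F\geq1$. Choose $g\in C^\infty(\R)$ with $g(\lambda)=1/\lambda$ for $\lambda\geq\epsilon$, and define
$$X_t=\dot T_t\,g(T_t^*T_t)\,T_t^*,\qquad Y=\int_0^1X_t\,dt,\qquad \dot U_t=X_tU_t,\quad U_0=1.$$
These are local families, by Lemma \ref{algebra}. By Theorem \ref{ehrhart}, there is a polynomial $Q$ such that
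\begin{equation}\label{defQ}
\Tr Y_{kP}=Q(k)+O(k^{-\infty}).
\end{equation}
On the cones $C_F$ with $\dim F\geq1$, we have $X_t=\dot T_tT_t^{-1}$. So another choice of $g$ changes $\Tr Y_{kP}$ by $O(1)$, by Lemma \ref{faces}. Moreover, $\tr Y_{\Z^d}(0,0)$ is the mean value of $\int_0^1\tr(\dot a_ta_t^{-1})\,dt=\log\det a$. This proves the assertions about $Q$.

On the same cones, $T_t$ and $U_t$ solve the same differential equation, so they are equal. Hence the local family
$$K=U_1^{-1}T(a)-1$$
vanishes on these cones. Liouville's formula for $\det(U_1)_{kP}$ gives the exact identity
\begin{equation}\label{exact}
\det T_{kP}(a)=\exp(\Tr Y_{kP})\,\det(1+K_{kP}).
\end{equation}

Apply \eqref{rows} to $K$, with $j=0$. Letting $k\to\infty$ near the vertex $kv$, we get $\sum_y|K_{C_v}(x,y)|=O((1+|x|)^{-m})$ for all $m$. So $K_{C_v}$ is of trace class, and we define
$$E_v=\det(1+K_{C_v}).$$
This is nonzero if and only if $1+K_{C_v}$ is invertible, that is, if and only if $T_{C_v}(a)$ is invertible.

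Choose $\delta>0$ such that the balls $B(v,2\delta)$ are disjoint and $P$ agrees with $v+C_v$ on $B(v,2\delta)$. Let $K'$ be the direct sum over $v$ of the compressions of $K_{kv+C_v}$ to $B(kv,\delta k)$. We compare the rows of $K_{kP}$ and $K'$. If $\rho_0(x)\geq\delta k/2$, both rows have $\ell^1$ norm $O(k^{-\infty})$. If $|x-kv|<\delta k/2$, then $kP$ and $kv+C_v$ agree on $B(x,\delta k)$, and the entries removed by the compression have $|x-y|\geq\delta k/2$. So the two rows differ by $O(k^{-\infty})$ in $\ell^1$ norm. As there are $O(k^d)$ rows, $K_{kP}-K'$ is $O(k^{-\infty})$ in trace norm. Likewise each compression differs from $K_{kv+C_v}$ by $O(k^{-\infty})$ in trace norm. The Fredholm determinant is Lipschitz on bounded sets of trace class operators \cite{Si}. Therefore
$$\det(1+K_{kP})=\prod_vE_v+O(k^{-\infty}).$$
Together with \eqref{defQ} and \eqref{exact}, this proves Theorem \ref{main}.

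\bigskip

From now on $N=1$ and $b$ is any smooth complex function on $\T^d$. Define
$$S(b)=\frac12\sum_{F\ \mathrm{facet}}\vol(F)\sum_{\la\nu_F,x\ra>0}\la\nu_F,x\ra\,b_xb_{-x}.$$

\begin{theorem}\label{plane}
Let $d=2$. There is a complex number $E(b)$ such that
$$\det T_{kP}(e^b)=\exp\big(b_0|kP|+S(b)k\big)\big(E(b)+O(k^{-\infty})\big).$$
It is nonzero if and only if all the operators $T_{C_v}(e^b)$ are invertible. The function $z\mapsto E(zb)$ is entire and equals $1$ at $z=0$.
\end{theorem}

\begin{theorem}\label{generic}
Let $d\geq2$, and put
$$r_k(z)=\log|\det T_{kP}(e^{zb})|-\Re\big(zb_0|kP|+z^2S(b)k^{d-1}\big).$$
Then $r_k(z)\leq Ck^{d-2}$, locally uniformly in $z\in\C$. For all $z$ outside a set of one dimensional Hausdorff measure zero, in particular for almost all real $z$, we have $r_k(z)=O(k^{d-2}\log k)$.
\end{theorem}

We prove the two theorems together, using the path $a_t=e^{tb}$. Let $F$ be a facet and $\nu=\nu_F$. Write $b=b^-+b^+$, where $b^+$ contains the frequencies with $\la\nu,x\ra\geq0$. Multiplication by $b^+$ preserves $H_{C_F}$, and multiplication by $b^-$ preserves its orthogonal complement. So on the half space $C_F$ we have the Wiener-Hopf factorizations
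$$T(e^{tb})=W_t\,e^{tT(b^+)},\qquad T(be^{tb})=W_t\,T(b)\,e^{tT(b^+)},\qquad W_t=e^{tT(b^-)}.$$
Thus $T_t$ is invertible on these half spaces, and it is clearly invertible on $\Z^d$. For $d=2$, this says that the path is admissible.

For any $d\geq 2$, construct $X_t,Y,U_t,K$ as before, choosing $\epsilon$ for the faces of dimension at least $d-1$ only. Then \eqref{exact} still holds, and $K$ vanishes on the cones of these faces. By Lemma \ref{faces}, the trace norm of $K_{kP}$ is $O(k^{d-2})$.

We next compute $\Tr Y_{kP}$. On $\Z^d$ we have $X_t=T(b)$. On $C_F$ we have $X_t=W_tT(b)W_t^{-1}$, and hence $\dot X_t=W_tMW_t^{-1}$, where
$$M=[T(b^-),T(b^+)],\qquad M(x,y)=\sum_{\la\nu,u\ra<0}b_{x-u}b_{u-y}.$$
The entries of $M$ decrease rapidly in $|x-y|$, $\la\nu,x\ra$ and $\la\nu,y\ra$. Those of $W_t^{\pm1}$ decrease rapidly in $|x-y|$. So $\tau_F(W_tMW_t^{-1})$ is an absolutely convergent sum over triples of points modulo $\nu^\perp\cap\Z^d$. Rearranging it, we find
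$$\tau_F(\dot X_t)=\tau_F(M)=\sum_{l\geq0}\ \sum_{\la\nu,x\ra>l}b_xb_{-x}=\sum_{\la\nu,x\ra>0}\la\nu,x\ra\,b_xb_{-x}.$$
Integrating twice in $t$ gives $\tau_F(Y_{C_F}-T_{C_F}(b))=\frac12\tau_F(M)$. Proposition \ref{second}, applied to $Y-T(b)$, now yields
\begin{equation}\label{two}
\Tr Y_{kP}=b_0|kP|+S(b)k^{d-1}+O(k^{d-2}).
\end{equation}

If $b$ is replaced by $zb$, with $z$ in a disc, the factorization shows that one value of $\epsilon$ serves for all $z$. So all our estimates are uniform on the disc. Consider the entire functions
$$\Phi_k(z)=\det T_{kP}(e^{zb})\exp\big(-zb_0|kP|-z^2S(b)k^{d-1}\big),\qquad \Phi_k(0)=1.$$
When $d=2$, \eqref{two} shows that the polynomial $Q(k)-b_0|kP|-S(b)k$ is constant. By Theorem \ref{main}, $\Phi_k$ then converges locally uniformly, with error $O(k^{-\infty})$. The limit is entire, and is a nonzero multiple of $\prod_vE_v$. This proves Theorem \ref{plane}.

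In general, $\log|\det(1+K_{kP})|$ is at most the trace norm of $K_{kP}$. So \eqref{exact} and \eqref{two} give $r_k=\log|\Phi_k|\leq Ck^{d-2}$ on every disc. For the lower bound we use Cartan's estimate \cite[Chapter I, Theorem 11]{L}. It says that if $\Phi$ is holomorphic for $|z|\leq2eR$, with $\Phi(0)=1$, and if $0<\eta\leq1$, then
$$\log|\Phi(z)|\geq-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|w|\leq2eR}|\Phi(w)|$$
for $|z|\leq R$, outside a union of discs whose radii add up to at most $4\eta R$. Take $\Phi=\Phi_k$ and $\eta=k^{-2}$. As $\sum k^{-2}$ converges, the points which are excluded for infinitely many $k$ form a set of zero length. Letting $R$ run through the integers completes the proof of Theorem \ref{generic}.

\bigskip

Here is an example. Let $\Sigma$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$, and take a symbol of the form $\phi(\theta_1-\theta_2)$, with $\phi=e^\beta$. The Toeplitz matrix preserves each line $x_1+x_2=\mathrm{const}$. Its determinant on $k\Sigma$ is therefore
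$$\prod_{m=1}^{k+1}\Delta_m(\phi),$$
where $\Delta_m(\phi)$ is the usual Toeplitz determinant of size $m$. We have $|k\Sigma|=\sum_{m\leq k+1}m$. The two sides on the axes contribute equally to $S$ and the third contributes zero, so $S=\sum_{x>0}x\beta_x\beta_{-x}$. This agrees with \eqref{szego}.

Now take $\phi(\theta)=e^{i\alpha\cos\theta}$, where $\alpha$ is a real zero of the Bessel function $J_0$. Then $\Delta_1(\phi)=J_0(\alpha)=0$, and all the determinants vanish. So the case $E(b)=0$ does occur. When such a corner is spread along an edge, a different behavior appears.

\begin{theorem}\label{counter}
Let $P=\Sigma\times[0,1]\subset\R^3$, and let $\gamma/\pi$ be real and irrational. There are a smooth function $b$ on $\T^3$, a polynomial $Q$ and an integer $p\geq1$ such that
$$\det T_{kP}(e^b)=e^{Q(k)}\,\sin^p\big((k+2)\gamma\big)\,\big(1+O(k^{-\infty})\big).$$
Thus the determinants are nonzero for large $k$, but $\log|\det T_{kP}(e^b)|$ is not a polynomial up to $O(1)$, even along an arithmetic progression.
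\end{theorem}

For the proof, keep $\phi=e^{i\alpha\cos\theta}$. For $|\lambda|\leq1/2$, the function $\phi+\lambda$ has a smooth logarithm which is holomorphic in $\lambda$. By \eqref{szego}, with the rate given by Theorem \ref{main} for $d=1$,
$$\Delta_m(\phi+\lambda)=e^{mu(\lambda)+w(\lambda)}\big(1+O(m^{-\infty})\big)$$
uniformly in $\lambda$, with $u$ and $w$ holomorphic. Fix $m_0$ such that the error term has modulus less than $1/2$ for $m>m_0$. The product $\prod_{m\leq m_0}\Delta_m(\phi+\lambda)$ is a monic polynomial in $\lambda$. It has a zero of some order $p\geq1$ at $0$, because $\Delta_1(\phi+\lambda)=\lambda$. Choose $0<\delta<1/2$ such that it has no other zero in $|\lambda|\leq\delta$. On this disc,
\begin{equation}\label{triangle}
\prod_{m=1}^{k+1}\Delta_m(\phi+\lambda)=\lambda^p\exp\big(k^2q_2(\lambda)+kq_1(\lambda)+q_0(\lambda)+O(k^{-\infty})\big),
\end{equation}
with $q_0,q_1,q_2$ holomorphic.

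Take $0<\epsilon<\delta/4$ and
$$a(\theta)=\phi(\theta_1-\theta_2)+\lambda(\theta_3),\qquad\lambda(\theta)=2\epsilon(\cos\gamma+\cos\theta).$$
Since $|\lambda|<1=|\phi|$, we have $a=e^b$ with $b$ smooth. The tridiagonal matrix $T_{[0,k]}(\lambda)$ has eigenvalues $\lambda_j=\lambda(\pi j/(k+2))$, $1\leq j\leq k+1$, and determinant
$$\prod_j\lambda_j=\epsilon^{k+1}\,\frac{\sin((k+2)\gamma)}{\sin\gamma}.$$
Diagonalizing it, we see that $\det T_{kP}(a)$ is the product of the values of \eqref{triangle} at the points $\lambda_j$. Each function $\psi=q_i\circ\lambda$ is smooth, even and $2\pi$-periodic. Its Fourier expansion gives
$$\sum_{j=1}^{k+1}\psi\Big(\frac{\pi j}{k+2}\Big)=\frac{k+2}\pi\int_0^\pi\psi(\theta)\,d\theta-\frac{\psi(0)+\psi(\pi)}2+O(k^{-\infty}).$$
This proves the formula of Theorem \ref{counter}. Along any arithmetic progression, $(k+2)\gamma$ is dense modulo $\pi$. So $\log|\sin((k+2)\gamma)|$ is unbounded and has a bounded subsequence. No polynomial has both properties, and the last assertion follows.

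\end{document}
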